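\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\lp}{\mathfrak{p}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lm}{\mathfrak{m}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\lau}[1]{\IC(\!(#1)\!)}
\newcommand{\pow}[1]{\IC[\![#1]\!]}
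\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Prym}{Prym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Duals of twisted wild Hitchin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the twisted wild Hitchin systems of the classical groups are closed under duality of their generic fibres, once finite covers of the local conjugacy classes are allowed. In particular this finds the missing duals of the Hitchin systems attached to rigid conjugacy classes.
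\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to find the dual torus fibration of an arbitrary twisted wild Hitchin system for a general linear, symplectic or orthogonal group.

Boalch and Yamakawa \cite{BY} constructed the twisted wild character varieties, in which both the irregular classes at the poles and the structure group may be twisted. Nonabelian Hodge theory (cf.\ \cite{BB}) relates such varieties to spaces of meromorphic Higgs bundles, and these are fibred in tori by the Hitchin map. One reason given in \cite{BY} for working in this generality is the hope that the dual of each such fibration will again be one of them, as the SYZ picture of mirror symmetry would require.

The obstacle they point to was found by Gukov and Witten \cite{GW}, and it already occurs for simple poles. The dual system should have the Langlands dual structure group, but the rigid conjugacy classes of dual groups do not match up. For example $\SO_9$ has a rigid class of dimension $24$, with Jordan types $(2,2,1)$ and $(1,1,1,1)$ for the eigenvalues $1$ and $-1$, and no rigid class of $\Sp_8$ leads to the same Hitchin base. We will see that the dual fibration does exist, and comes from the double cover of the unipotent class $(3,3,2)$ of $\Sp_8$.

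\subsection{Summary of results}

We begin with what is known. If there are no poles then the generic Hitchin fibres of Langlands dual groups are dual. This is due to Hausel--Thaddeus \cite{HT} in type $A$, to Hitchin \cite{Hi} in types $B,C,G_2$, and to Donagi--Pantev \cite{DP} in general.

For the symplectic and orthogonal groups with poles, the closest results are those of Wang--Wen--Wen, on simple poles with nilpotent residue. They prove duality for the parabolic Hitchin systems of $\Sp_{2n}$ and $\SO_{2n+1}$, which correspond to Richardson orbits. They also show that two nilpotent orbits of these groups have the same Hitchin base only if they are special, and that even then the fibres need not be dual \cite{WWW1}. For $\SO_{2n}$ they show that the fibres are self-dual exactly for the special orbits \cite{WWW2}. For the rigid classes there are combinatorial proposals \cite{GW,Wy,LLS}, made by matching discrete invariants. The last of these pairs the unmatched classes with non-rigid ones. They do not compare the fibres.

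Now let $\Si$ be a compact connected Riemann surface, $\alpha\subset\Si$ a finite non-empty subset, and $\cG$ a local system of groups on $\Si\setminus\alpha$. At each point of $\alpha$ choose a {\em local datum}. This is the Higgs bundle counterpart of an irregular class, a twisted conjugacy class for the formal monodromy, and a finite equivariant cover of that conjugacy class (Definition \ref{def: local}). The systems of \cite{BY} are those in which all the covers are trivial. We obtain a space $\cM$ of meromorphic Higgs bundles. Let $\cB$ be the part of its Hitchin base where the discriminant has simple zeros away from $\alpha$, and the Higgs field is as generic at $\alpha$ as the local data allow.

\begin{thm}\label{thm: one}
Suppose the fibre of $\cG$ is $\GL_n$, $\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$. For any local data for $\cG$ there are local data for the Langlands dual $\cG^\vee$, with the same base $\cB$, such that for every $b\in\cB$ the connected components of the two Hitchin fibres over $b$ are torsors under mutually dual abelian varieties.
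\end{thm}

The irregular classes may be ramified and have any multiplicities, the conjugacy classes are arbitrary, and there is no condition on the genus $g$. The dual data are given by an explicit rule. A more precise statement, which also matches components with automorphisms, is Theorem \ref{thm: main}. In low genus $\cB$ may be empty. We show in the appendix that it is non-empty if $2g\ge\#\alpha+4$ (and the residue theorem is respected).

The idea is that each local datum has a finer invariant than its Hitchin base. The base records a Weyl group element $w$, the ``fingerprint'' of \cite{GW}. The fibres also depend on a subgroup $A$ of the component group of $T^w$, where $T$ is a maximal torus, and duality replaces $A$ by its annihilator. We compute $A$ for every cover of every class. It turns out that the negative cycles of $w$ of a given length contribute in one of two ways, which we call $\sB$ and $\sC$. The dual is obtained by exchanging $\sB$ and $\sC$ at every length. Twisted groups cannot be avoided here, since a ramified pole leads to a unitary group even if $\cG$ is constant.

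Our description of fingerprints is a form of Spaltenstein's description \cite{Sp1,Sp2} of the Kazhdan--Lusztig map \cite{KL}. For nilpotent residues, groups such as $A$ are studied in \cite{WWW1,WWW2}. We also use induction of covers of orbits, as in \cite{LMM}, and the global argument extends that of \cite{DP} (see also \cite{Wa}).

Theorem \ref{thm: one} concerns the fibres over $\cB$. We do not treat singular fibres or gerbes, and the dual datum need not be unique, so we do not claim to determine the $S$-duality map of the gauge theory. For the other reductive groups we only obtain the case of regular polar parts (Remark \ref{rmk: general}).

Sections \ref{sn: filt}--\ref{sn: fibres} are local, and lead to Theorem \ref{thm: local}. The Hitchin systems are defined in \S\ref{sn: hitchin}. In \S\ref{sn: duality} we prove Theorem \ref{thm: one} and give some examples.

\section{Filtered spaces etc}\label{sn: filt}

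\subsection{Classical groups}

Let $F=\lau{t}$, with the involution $\bar t=\eps t$ where $\eps=\pm1$, and let $F_0$ be the fixed field. Let $V$ be a finite dimensional $F$-vector space. A {\em classical group} $H$ is either $\GL(V)$ (with $\eps=1$), or one of the groups $\Sp(V),\SO(V),\Un(V)$ of a nondegenerate sesquilinear form with $\langle v,u\rangle=\eta\overline{\langle u,v\rangle}$. Here $(\eps,\eta)$ is $(1,-1),(1,1),(-1,1)$ respectively. Let $\lh$ be the Lie algebra of $H$. Let $\beta(u,v)\in\IC$ be the constant term of $\langle u,v\rangle$. Annihilators of lattices in $V$ are taken with respect to $\beta$.

A {\em filtration} of $V$ is a decreasing, left continuous family of $\pow{t}$-lattices $V^{\ge a}$ ($a\in\mathbb R$) such that $tV^{\ge a}=V^{\ge a+1}$ and, if there is a form, $(V^{\ge a})^\perp=V^{>-a}$. The forms $\beta(u,v)$ on $\gr_0$ and $\beta(t^{-1}u,v)$ on $\gr_{1/2}$ are then nondegenerate, with symmetry $\eta$ and $\eps\eta$.

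Let $P\subset H$ be the stabiliser of the filtration, let $L$ be the quotient through which it acts on $\gr V$, and write $\lev=\lp/\lp^+$ for the Lie algebras. We will use the following standard facts (cf.\ \cite{BT}). If there is a form then $L$ is the product of the isometry groups of $\gr_0,\gr_{1/2}$ and the groups $\GL(\gr_a)$ for $0<a<1/2$, with determinant one in the orthogonal case. Two filtered spaces of the same kind with the same graded dimensions are isomorphic. A quadratic space is determined by its dimension and the parity of the valuation of its discriminant, and this is the parity of $\dim\gr_{1/2}$ for any filtration.

\subsection{Tame data}

Now let $H$ be a finite product of classical groups, possibly over different fields. The above notions extend factor by factor.

\begin{defn}
A ``tame datum'' $\cC$ for $H$ consists of a filtration, a nilpotent element $e\in\lev$, and a closed subgroup $K$ of finite index in the centraliser $Z_L(e)$.
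\end{defn}

Thus $L/K$ is a finite cover of the orbit of $e$. Write $e+\lp^+\subset\lp$ and $\wt K\subset P$ for the preimages of $e$ and $K$. The {\em local fibre} over a regular semisimple element $\ga\in\lh$ is
$$\cZ_\cC(\ga)=\{g\in H\ \vert\ g^{-1}\ga g\in e+\lp^+\}/\wt K.$$
The centraliser $T\subset H$ of $\ga$ acts on it. Let $\lt_0\supset\lt^+$ be the sets of elements of $\lt=\Lie(T)$ whose eigenvalues have valuation $\ge0$ and $>0$ respectively. Put
$$d(\ga)=v(\ga)+\dim\lt_0/\lt^+,\qquad v(\ga)=\val_{F_0}\det(\mathrm{ad}\,\ga:\lh/\lt\to\lh/\lt),$$
summing over the factors of $H$. The next lemma is a variant of the dimension estimate for affine Springer fibres in \cite{KL}.

\begin{lem}\label{lem: bound}
If $\ga\in\lp$ has image $e\in\lev$ then $\dim Z_L(e)\le d(\ga)$.
\end{lem}

\begin{proof}
Pair $\lh$ with itself by the constant term of the trace form. Then $\lp^+=\lp^\perp$, and $\lh=\lt\oplus\lm$ orthogonally, where $\lm=[\ga,\lh]$. Write $[X:X']=\dim X/(X\cap X')-\dim X'/(X\cap X')$ for the relative index of two lattices. Then
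$$\dim\lev=[\lp\cap\lt:\pr_\lt\lp^+]+[\pr_\lm\lp:\lp^+\cap\lm].$$
We have $\lp\cap\lt\subset\lt_0$, and dually $\pr_\lt\lp^+\supset\lt^+$, so the first term is at most $\dim\lt_0/\lt^+$. The lattice $X=[\ga,\lp]$ has index $v(\ga)$ in $\pr_\lm\lp$, and $[X:\lp^+\cap\lm]\le\dim X/(X\cap\lp^+)=\dim[e,\lev]$. Hence $\dim\lev\le d(\ga)+\dim[e,\lev]$.
\end{proof}

\subsection{Induction}

Suppose we pass to a coarser filtration, by forgetting some of the lattices and renumbering the rest. Let $P'\supset P$ and $L'$ be its groups. Then $\lu=\lp^+/\lp'^+$ is the nilradical of a parabolic subalgebra of $\lev'$ with Levi quotient $\lev$. Let $U=\exp\lu$.

By \cite[Thm.\ 1.3]{LS} the elements $e'\in e+\lu$ with $\dim Z_{L'}(e')=\dim Z_L(e)$ form a single dense orbit of $Z_L(e)U$, and all the other elements have larger centralisers. This orbit is irreducible, so it is also an orbit of $KU$. Choose $e'$ in it and let $K'$ be its stabiliser in $KU$. This has finite index in $Z_{L'}(e')$, by dimension, so we obtain an {\em induced} datum $\cC'$. Two data are {\em equivalent} if they are joined by a chain of inductions and their inverses.

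\begin{lem}\label{lem: ind}
If $\cC,\cC'$ are equivalent and $d(\ga)=\dim Z_L(e)$, then $\cZ_\cC(\ga)\cong\cZ_{\cC'}(\ga)$ as $T$-sets.
\end{lem}

\begin{proof}
We may suppose $\cC'$ is induced from $\cC$. If $g^{-1}\ga g\in e+\lp^+$ then Lemma \ref{lem: bound} for $\lp'$ shows that its image in $e+\lu$ lies in the dense orbit. So we can move $g$ by $\wt K$ to make this image equal to $e'$, and the remaining freedom is $\wt K'$.
\end{proof}

\section{Short data}\label{sn: short}

Here $H$ is a single classical group, unless we say otherwise.

\subsection{Rows and blocks}

By induction any datum is equivalent to one whose filtration only jumps at multiples of $1/2$. If there is a form, such a filtration is a chain of lattices
\begin{equation}\label{eq: chain}
V_0\ \supset\ V_1=V_0^\perp\ \supset\ tV_0.
\end{equation}
Let $\la^+,\la^-$ be the Jordan types of $e$ on $V_0/V_1$ and $V_1/tV_0$, extended by infinitely many zeros. The $i$th {\em row} is $(\la_i^+,\la_i^-)$, and its sum is denoted $\la_i$. For $\GL(V)$ we can induce further, so that $V_1=tV_0$ and $\la^-=0$.

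Suppose there is a form. Call an entry of $\la^\pm$ {\em paired} if it is even and the corresponding form is symmetric, or if it is odd and the form is skew. Otherwise call it {\em single}. The possible Jordan types are those in which each nonzero paired value occurs an even number of times. Call an integer $k$ {\em real} if $(-1)^k=\eps$. The sum of a row is real if and only if its entries are both paired or both single.

\begin{defn}
A ``block'' of slope $k\ge1$ is a list of $m$ rows, of one of the following types.

$\sA$) $k$ is not real and the rows are equal, with sum $k$. Here $m$ is even, except that it is odd if $k=1$ and $H$ is odd orthogonal.

$\sC$) $k$ is real and the rows are equal, with sum $k$ and both entries single.

$\sD$) $k$ is real, $m$ is even and the rows are equal, with sum $k$ and both entries paired.

$\sB$) $k$ is real and $m\ge2$. Take $m$ equal rows with sum $k$ and both entries paired. Then add $1$ to an entry of the first row and subtract $1$ from an entry of the last row, in the same partition if $m$ is even and in different partitions if $m$ is odd.

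A datum is ``short'' if its rows form blocks of strictly decreasing slopes, followed by zeros. Its ``fingerprint'' is the list of the slopes, sizes and types of the blocks, without distinguishing $\sB$ from $\sC$.
\end{defn}

For $\GL(V)$ we call any datum with $\la^-=0$ short, and regard each group of equal nonzero rows as a block of type $\sA$. A datum for a product is short if it is short in each factor.

\begin{prop}\label{prop: short}
Every tame datum, for any product of classical groups, is equivalent to a short one.
\end{prop}

\begin{proof}
We work in one factor at a time, and may suppose there is a form. In each partition match the first paired entry with the second, the third with the fourth, and so on. Matched entries are equal and adjacent. Join two rows for each such match.

Suppose rows $r,r+1$ are joined through one partition, say $\la^+$, and that $\la^-_r\ge\la^-_{r+1}+2$. Exclude the case in which $\la_r^-,\la_{r+1}^-$ are both single and differ by exactly $2$. The subspace
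$$N=\ker e\cap\mathrm{im}\,e^{\la^-_r-1}\subset V_1/tV_0$$
is isotropic of dimension $r$. Refine the filtration by $N\subset N^\perp$, obtaining a group $L_1$ and an element $e_1$. The type of $e_1$ on $N^\perp/N$ is got by subtracting $2$ from the first $r$ entries of $\la^-$. Recall that inducing from the zero orbit of a factor $\GL_r$ adds $2$ to the first $r$ entries, and then takes the largest allowed partition below the result \cite[\S7.3]{CM}. Thus $e$ is induced from $e_1$.

The group $Z_L(e)$ preserves $N$, so maps to $Z_{L_1}(e_1)$. The components of these groups are detected by the determinants on the multiplicity spaces of the nonzero single values. By our exclusion no two such values are merged, and none becomes zero. Hence the map is injective on components. If $K_1$ is generated by the image of $K$ and the identity component of $Z_{L_1}(e_1)$, it follows that our datum is induced from $(e_1,K_1)$.

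Now induce from $(e_1,K_1)$ in the other direction, absorbing $N$ and its dual into $\gr_0$. This adds $2$ to the first $r-1$ entries of $\la^+$, and $1$ to entries $r$ and $r+1$. So we get an equivalent datum in which $\la_r$ has dropped by one, $\la_{r+1}$ has risen by one, and the other sums are unchanged. This can be done only finitely often.

Suppose that it cannot be done, and consider the components of the graph of rows. An isolated row has two single entries, and two rows joined twice are equal with paired entries. Any other component is a path, whose ends have non-real sum and whose inner rows have real sum. In a path with two rows the sums differ by $0$ or $2$. In a longer path consecutive sums differ by at most $1$. So a finite path is either two equal rows, or has sums $(k+1,k,\ldots,k,k-1)$ and is a block of type $\sB$. An infinite path has sums $(1,0,0,\ldots)$. It can only occur for orthogonal $H$, and by parity it occurs exactly when $\dim V$ is odd.

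Finally, the rows above a block of type $\sB$ have sum $>k$ and those below have sum $<k$, so no other component has slope $k$. Among the remaining rows, those with equal sums are equal, and they form blocks of type $\sA$, $\sC$ or $\sD$.
\end{proof}

\begin{lem}\label{lem: build}
Any list of distinct slopes, with sizes and types allowed by the definition of a block, occurs for some pair $\la^\pm$.
\end{lem}

\begin{proof}
Build the blocks in order of increasing slope. Let $(a,b)$ be the top row so far, initially $(0,0)$, and let $k$ be the next slope. Then $a+b\le k$, and $a+b\le k-1$ if $k$ is real. For type $\sA$ use any row $\ge(a,b)$ with sum $k$. Otherwise choose a row $(a',b')\ge(a,b)$ with sum $k-1$. It has one paired and one single entry. Adding $1$ to the paired entry gives a row for type $\sC$. Adding $1$ to the single entry gives a row for type $\sD$, and also gives a block of type $\sB$ with last row $(a',b')$. In each block every nonzero paired value occurs an even number of times.
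\end{proof}

\subsection{Shallow elements}

Let $\ga\in\lh$ be topologically nilpotent, and write $y$ for $\ga$ acting on $V$. A {\em branch} of slope $k$ is a $y$-stable subspace on which $y$ has an Eisenstein characteristic polynomial of degree $k$. It is a line over $\lau{y}$, on which
$$c:=y^k/t=c_0+c_1y+\cdots,\qquad c_0\neq0.$$
If $H$ is odd orthogonal we also count the line $\ker y$ as a branch of slope $1$, with $c=0$. The following terminology is borrowed from \cite{Yun}.

\begin{defn}\label{def: shallow}
An element $\ga$ is ``shallow'' for a short datum if $V$ is a direct sum of branches, with $m$ branches of slope $k$ for each block of slope $k$ and size $m$, and in each block the numbers $c_0$ are distinct. For type $\sD$ we require instead that each value of $c_0$ occurs exactly twice, with different values of $c_1$.
\end{defn}

We add two conventions. For $\GL(V)$ and $\Un(V)$ one may first add a constant multiple of $t$ to $y$, since this is a central element of $\lp^+$. If $H$ is orthogonal and all the blocks have type $\sD$ (the {\em very even} case), we also require $\cZ_\cC(\ga)\ne\varnothing$. This fixes the sign of the Pfaffian.

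The form pairs a branch with invariants $(c_0,c_1)$ with one with invariants $((-1)^k\eps c_0,-c_1)$. So the branches of type $\sB$ or $\sC$ are self-dual. Let $I$ be the set of these. The other branches, apart from $\ker y$, come in dual pairs. Therefore $T$ is a product of one group $\{u\,\vert\,u(y)u(-y)=1\}$ for each element of $I$, and one group $\lau{y}^*$ for each dual pair. (For $\GL(V)$ the set $I$ is empty and each branch contributes $\lau{y}^*$.) The maximal bounded subgroup of $T$ is
$$T^0\times\pi,\qquad \pi=\{\pm1\}^I,$$
with $T^0$ connected. We identify $\pi$ with its dual by the dot product on $(\IZ/2)^I$.

\begin{lem}\label{lem: tight}
If $\ga$ is shallow then $d(\ga)=\dim Z_L(e)$.
\end{lem}

\begin{proof}
Let $\mu_1\ge\cdots\ge\mu_R$ be the slopes of the branches, and let $R_\sA,R_\sD$ be the numbers of branches of types $\sA,\sD$. The resultant of two branches has valuation $\min(\mu_i,\mu_j)$, plus one for a dual pair of type $\sD$. So the discriminant $\Delta$ of the characteristic polynomial has
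$$\val_F\Delta=\sum(2i-1)\mu_i-R+R_\sD.$$
For $\GL(V)$ it follows that both sides equal $\sum(2i-1)\la_i$. Otherwise let $\rho$ be the number of symmetric forms among $\gr_0,\gr_{1/2}$, so $\rho=0,2,1$ for $\Sp,\SO,\Un$. Let $\kappa$ be $1$ in the odd orthogonal case and $0$ otherwise. Comparing roots gives $2v(\ga)=\val_F\Delta+(1-\rho)(R-\kappa)$. Also $2\dim\lt_0/\lt^+=R_\sA+R_\sD-\kappa$. Hence
$$2d(\ga)=\sum(2i-1)\mu_i-\rho R+R_\sA+2R_\sD.$$
On the other hand, by \cite[\S6.1]{CM},
$$2\dim Z_L(e)=\sum(2i-1)\la_i-\rho R+\#\{\text{paired entries in the first $R$ rows}\}.$$
These agree block by block. For type $\sB$ the $2m-2$ paired entries cancel the contribution $2-2m$ to $\sum(2i-1)(\la_i-\mu_i)$.
\end{proof}

\section{Classification of local fibres}\label{sn: fibres}

Given a short datum define subgroups $A_{\min}\subset A_{\max}\subset\pi$, as products over the blocks, by the following table.
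\begin{equation}\label{eq: table}
\begin{array}{c|cc}
 & A_{\min} & A_{\max}\\ \hline
\sB & 1 & \pm(1,\ldots,1)\\
\sC & \{s\in\{\pm1\}^m\ \vert\ s_1\cdots s_m=1\} & \{\pm1\}^m
\end{array}
\end{equation}
Note that taking annihilators exchanges the two lines.

\begin{prop}\label{prop: fibre}
Suppose $\cC$ is short, $K=Z_L(e)$ and $\ga$ is shallow. Then $\cZ_\cC(\ga)$ is a single $T$-orbit, with stabiliser $T^0\times A_{\max}$.
\end{prop}

\begin{proof}
We will prove this for the set of $y$-stable chains \eqref{eq: chain} with Jordan types $\la^\pm$. This set equals $\cZ_\cC(\ga)$. In the orthogonal case this is because a nonzero single entry provides an isometry of determinant $-1$ centralising $e$. If there is no such entry we are in the very even case, and equality follows from transitivity and our convention.

{\em 1) Splitting by slopes.}
This is a Hodge--Newton decomposition, as in \cite{Ka}. In the odd orthogonal case add a generic multiple of $t$ to $y$, for this step only, so that $\ker y$ becomes an ordinary branch. Then $V_0$ is free over $\pow{y}$ of rank $R$, the number of branches. The elementary divisors of $t$ on $V_0$ are $y^{\nu_i}$, where $\nu$ is the Jordan type of $V_0/tV_0$. As this module is an extension of modules of types $\la^\pm$,
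\begin{equation}\label{eq: dom}
\nu_1+\cdots+\nu_r\le\la_1+\cdots+\la_r\qquad\text{for all $r$.}
\end{equation}
Let $r$ be the last row of a block. Write $V=V'\oplus V''$, where $V'$ is the sum of the $r$ branches of largest slope. Then $n=\dim_FV''=\sum_{i>r}\la_i\le\sum_{i>r}\nu_i$, so the operator $y^{-n}\bigwedge^{R-r}t$ preserves $\bigwedge^{R-r}V_0$. Exactly one of its eigenvalues is a unit, with eigenline $\bigwedge^{R-r}V''$. By Hensel's lemma the projection onto this line preserves $\bigwedge^{R-r}V_0$. This says that $V_0\cap V''$ and the projection of $V_0$ to $V''$ have the same determinant, so they are equal.

Thus $V_0$ splits, and hence so does $V_1$. The two graded pieces of $V'$ have at most $r$ Jordan blocks each and total dimension $\la_1+\cdots+\la_r$. So they account for the first $r$ rows. We may therefore assume that there is just one block.

{\em 2) One self-dual branch.}
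If $M$ is a $\pow{y}$-lattice with $M^\perp=y^aM$, then $\beta(y^{a-1}u,v)$ is a nondegenerate form on $M/yM$. It is symmetric if $a$ has the parity of the single entries of $\la^+$, and skew otherwise. So in a self-dual branch $a$ always has single parity. Replacing $M$ by $yM$ lowers $a$ by $2$, so each such $a$ occurs for exactly one $M$.

{\em 3) Types $\sA,\sC,\sD$.}
Let the rows be $(a,b)$. As $V_0$ has rank $m$ we get $V_1=y^aV_0$ and $tV_0=y^kV_0$. So $c$ preserves $V_0$. (If the block contains $\ker y$ then $V_1$ is $V_0$ or $tV_0$, and $yV_0\subset tV_0$, with the same conclusion.) Hence $V_0$ splits according to the values of $c_0$.

In type $\sD$ each piece $M$ has rank two, and $c$ is self-adjoint for the skew form on $M/yM$ from step 2. Thus $c$ is scalar on $M/yM$. So $(c-c_0)/y$ preserves $M$, and its two eigenvalues $c_1$ split $M$ further.

In all three types $V_0$ is therefore a sum of lattices in the branches. In a self-dual branch there is exactly one choice, by step 2. In a dual pair one lattice is arbitrary and determines the other. In $\ker y$ there is a unique chain, and it has the required row because the parity of $\dim\gr_{1/2}$ depends only on $V$. So $T$ acts transitively and the stabiliser is its maximal bounded subgroup.

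{\em 4) Type $\sB$.}
Let the block be made from the row $(a,b)$, and put $N=V_0$, $N_1=y^{-a}V_1$. The elementary divisors of $N_1$ relative to $N$ have exponents $\la_i^+-a$. Those of $c^{-1}N$ relative to $N_1$ have exponents $\la^-_i-b$.

We claim $c^{-1}N\ne N$. This is clear if $m$ is even. If $m$ is odd and $N$ were $c$-stable, it would be a sum of lattices in the branches. Then all the $\la_i^+-a$ would be odd by step 2, whereas only one of them is nonzero. It follows that $N\cap c^{-1}N$ has colength one in both $N$ and $c^{-1}N$, and that $N_1$ is one of
\begin{equation}\label{eq: four}
N,\quad c^{-1}N\quad(m\text{ even}),\qquad N\cap c^{-1}N,\quad N+c^{-1}N\quad(m\text{ odd}).
\end{equation}
Which one it is depends only on $\la^\pm$.

Let $M=\sum_{j\in\IZ}c^jN$ and $M'=\bigcap_{j\in\IZ}c^jN$. These are $c$-stable, so are sums of lattices in the branches. The subspace $\bar N=N/M'$ of $M/M'$ contains no nonzero $c$-stable subspace. Hence the subspaces $\bar N\cap c^{-1}\bar N\cap\cdots\cap c^{-j}\bar N$ drop in dimension by exactly one at each step until they vanish. If $v$ spans the last nonzero one then
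\begin{equation}\label{eq: cyclic}
\bar N=\langle v,cv,\ldots,c^{r-1}v\rangle,\qquad r=\dim\bar N,
\end{equation}
and $v$ is a cyclic vector for $c$ on $M/M'$. The nilpotent operator $y$ preserves the line $\IC v$ and commutes with $c$, so $yM\subset M'$. Next, $M'\subset N_1=y^{-a}N^\perp\subset M$, and $c$ is self-adjoint. This gives
$$yM\subset M'\subset y^{-a}M^\perp\subset M.$$
By step 2 the last two lattices differ by an odd power of $y$ in every branch. Therefore $M'=yM$, and $M$ is the unique sum of lattices in the branches with $M^\perp=y^{a+1}M$.

Now $M/yM$ is an orthogonal sum of $m$ lines for the form $q(u,u')=\beta(y^au,u')$, and $c$ has distinct nonzero eigenvalues $x_1,\ldots,x_m$ on them. The condition $V_1=V_0^\perp$ says that $\bar N_1=N_1/yM$ is the $q$-orthogonal of $\bar N$. By \eqref{eq: four} and \eqref{eq: cyclic} this fixes $r$, and says that $q(v,c^jv)=0$ for $m-1$ consecutive integers $j$, starting from some fixed $j_0$. By Vandermonde this means that the components $v_i$ of $v$ satisfy
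$$q(v_i,v_i)=\frac{x_i^{-j_0}}{\prod_{l\ne i}(x_i-x_l)}$$
up to a common nonzero factor. Conversely any such $v$ is cyclic, and defines a chain of the required type by \eqref{eq: cyclic} and \eqref{eq: four}. So the chains correspond to the lines $\IC v$, and these form a torsor under $\{\pm1\}^m/\pm1$. The group $T^0$ acts trivially on $M/yM$.
\end{proof}

Given any collection of series $c(y)$ as in Definition \ref{def: shallow}, stable under $c(y)\mapsto(-1)^k\eps\, c(-y)$, one can put a form on the sum of the corresponding branches. (Use the constant term of $u(y)v(-y)$ or of $yu(y)v(-y)$, and choose the form on $\ker y$ to give the required row.) The proof above then produces a chain of type $\la^\pm$, so this space is isomorphic to $V$. Thus shallow elements exist, with all the characteristic polynomials allowed by the fingerprint. The next lemma shows that they are the generic elements.

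\begin{lem}\label{lem: dense}
The shallow elements contain a dense open subset of $e+\lp^+$.
\end{lem}

\begin{proof}
Let $\ga\in e+\lp^+$ have characteristic polynomial $\sum a_{ij}t^jy^{\dim V-i}$. By \eqref{eq: dom}, and since the Newton polygon lies above the Hodge polygon, $a_{ij}=0$ unless $i\le\la_1+\cdots+\la_j$. This sum equals the sum $\mu_1+\cdots+\mu_j$ of the slopes, except inside a block of type $\sB$, where it is larger by one. The extra coefficient has $(-1)^i\ne\eps^j$, so it vanishes as $\ga$ is skew-adjoint. Thus it is an open condition that the Newton polygon is that of a shallow element.

On this open set step 1 above applies. In a block of type $\sD$ the operator $c$ is then self-adjoint for a symplectic form on $V_0/yV_0$, so each value of $c_0$ has even multiplicity. Hence the conditions on $c_0$ are open. Given these, $(c-c_0)/y$ is integral as in step 3, so the condition on $c_1$ says that the discriminant has the least possible valuation. This is open too. The resulting open set is non-empty by Proposition \ref{prop: fibre}.
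\end{proof}

For an arbitrary datum $\cC$, for a product $H$, choose an equivalent short datum and call $\ga$ shallow if it is shallow for that datum in each factor. Lemma \ref{lem: dense} still holds. Indeed if $\cC'$ is induced from $\cC$, then $\wt K\times_{\wt K'}(e'+\lp'^+)$ is a dense open subset of $e+\lp^+$.

Let $H^\vee$ be obtained from $H$ by exchanging the factors $\Sp_{2n}$ and $\SO_{2n+1}$ (with either discriminant), and keeping the others. Say that $\ga\in\lh$ and $\ga^\vee\in\lh^\vee$ {\em correspond} if they have the same nonzero eigenvalues in the exchanged factors and are conjugate in the others.

\begin{thm}\label{thm: local}
Let $\cC$ be any tame datum for a product $H$ of classical groups.

1) There is a subgroup $A\subset\pi$ such that, for every shallow $\ga$, the set $\cZ_\cC(\ga)$ is a finite non-empty union of $T$-orbits, all with stabiliser $T^0\times A$.

2) There is a short datum $\cC^\vee$ for $H^\vee$ whose shallow elements are exactly those corresponding to the shallow elements of $\cC$, whose local fibres over them are single orbits, and whose subgroup is $A^\perp$.
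\end{thm}

\begin{proof}
By Proposition \ref{prop: short} and Lemmas \ref{lem: ind} and \ref{lem: tight} we may assume $\cC$ is short. The group $\pi_0Z_L(e)$ embeds in a product of groups $\{\pm1\}$, one for each nonzero single value in each partition, by taking determinants on multiplicity spaces. The stabiliser of a chain acts on the graded space, so we get a homomorphism
$$\iota:A_{\max}\to\pi_0Z_L(e).$$

We claim that its kernel is $A_{\min}$. Changing the sign of a branch of type $\sC$ changes the determinants for the nonzero entries of its row. Changing all the signs in a block of type $\sB$ changes those for the nonzero single entries of the block. So $\iota$ factors through $A_{\max}/A_{\min}$, which has one generator for each block of type $\sB$ or $\sC$.

Each such generator changes a determinant that no block of smaller slope changes. For type $\sB$ use the single entry of the first row, which exceeds all the later entries of its partition. For type $\sC$ the row following the block has smaller sum, so one of the two entries exceeds all those of its partition below the block. This proves the claim.

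Let $\bar K$ be the image of $K$ in $\pi_0Z_L(e)$. The set $\cZ_\cC(\ga)$ maps onto the orbit in Proposition \ref{prop: fibre}, with fibres $\pi_0Z_L(e)/\bar K$. This gives 1), with $A=\iota^{-1}(\bar K)$. There is just one orbit if $\bar K$ and the image of $\iota$ generate $\pi_0Z_L(e)$. These groups are vector spaces over $\IZ/2$, so every subgroup between $A_{\min}$ and $A_{\max}$ arises from some $K$ giving just one orbit.

For 2), exchange the types $\sB$ and $\sC$ in all the blocks with $m\ge2$. In the exchanged factors of $H$, add or remove the row of slope one for $\ker y$. Lemma \ref{lem: build} gives partitions with these blocks. (In a factor where nothing has changed we keep the filtration and the element $e$.)

These partitions live on the required spaces. For an even orthogonal factor the discriminant of $V$ is $\det\ga$ modulo squares, so is fixed by the fingerprint. For an odd orthogonal factor we can obtain either discriminant, by swapping $\la^+$ and $\la^-$. The shallow elements correspond, since they depend only on the fingerprint.

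By \eqref{eq: table} the new groups are $A_{\min}^\vee=A_{\max}^\perp$ and $A^\vee_{\max}=A_{\min}^\perp$. This also holds for the blocks of type $\sC$ with $m=1$. So $A^\perp$ lies between them, and we choose $K^\vee$ as in the proof of 1).
\end{proof}

\begin{rmk}
The subgroups $A$ that occur for a given fingerprint are exactly those invariant under permuting the branches within each block. Indeed for such a subgroup, and a given block, either all its elements are constant on the block or it contains all the even sign changes of the block. In particular $A$ does not depend on how the branches are numbered.
\end{rmk}

\section{Twisted wild Hitchin systems}\label{sn: hitchin}

Let $\Si,\alpha$ be as in the introduction and put $\Si^\circ=\Si\setminus\alpha$. Let $\IK$ be the function field of $\Si$, with completions $\IK_x=\lau{z}$. Let $G$ be $\GL_n,\Sp_{2n},\SO_{2n+1}$ or $\SO_{2n}$, where we count $\SO_2$ as $\GL_1$.

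Let $\cG\to\Si^\circ$ be a local system of groups with fibre $G$. As $\pi_1(\Si^\circ)$ is free, inner twists of $\cG$ do not change the category of torsors. So we take the monodromy of $\cG$ to preserve a pinning, and view $\cG$ as a quasi-split group scheme. It is determined by a double cover of $\Si^\circ$, which is trivial for $\Sp_{2n}$ and $\SO_{2n+1}$. The same cover defines $\cG^\vee$. Each group $\cG(\IK_x)$ is a classical group as in \S\ref{sn: filt}.

A {\em polar part} at $x$ is a semisimple element $Y$ of the Lie algebra of $\cG(\IK_x)$ whose eigenvalues are polynomials in some root of $z^{-1}$. Decomposing $V$ under $Y$ shows that its centraliser $H$ is a product of classical groups. The nonzero eigenvalues give general linear and unitary groups over finite extensions of $\IK_x$, and $\ker Y$ gives a group of the same kind as $\cG(\IK_x)$.

\begin{defn}\label{def: local}
A ``local datum'' at $x$ is a polar part $Y$ together with a tame datum $\cC$ for its centraliser. Given local data at the points of $\alpha$, let $\cM$ be the groupoid of algebraic $\cG$-Higgs bundles $(E,\Phi)$ on $\Si^\circ$ equipped, at each $x\in\alpha$, with a $\wt K$-orbit of trivialisations of $E$ over $\IK_x$ in which
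$$\Phi=(Y+\ga)\frac{dz}{z},\qquad\ga\in e+\lp^+.$$
\end{defn}

If $K=Z_L(e)$ this is the usual notion: a Higgs bundle with a filtration compatible with its formal decomposition, and with a fixed orbit for the graded residue. The non-constant part of $Y$ gives the irregular class. By the dictionary in \cite{BB}, the constant part of $Y$, the filtration and $e$ together give the class of the formal monodromy. A smaller $K$ gives a finite cover of this class. We will not use this dictionary in the proofs.

The Hitchin map sends $(E,\Phi)$ to the invariant polynomials of $\Phi$, that is, its characteristic polynomial and, for $\SO_{2n}$, its Pfaffian. Let $\cB$ be the set of collections $b$ of such (twisted) differentials on $\Si^\circ$ satisfying:

1) the discriminant of $b$, the product of all the roots of $G$, has only simple zeros on $\Si^\circ$;

2) at each $x\in\alpha$, $b$ is the image of $(Y+\ga)dz/z$ for some shallow $\ga$.

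\noindent
Let $\cM_b$ be the fibre over $b$. We identify the invariant polynomials of $\cG$ and $\cG^\vee$ by matching nonzero eigenvalues.

Fix $b\in\cB$. The Kostant section gives a Higgs field $\Phi_b$ over $\IK$ with image $b$. Let $T$ be its centraliser, a torus over $\IK$. Let $S$ be the union of $\alpha$ and the zeros of the discriminant. The cocharacters of $T$ form a local system $\La$ on $\Si\setminus S$ with finite monodromy. If $w$ is its monodromy around $x\in S$, then the maximal bounded subgroup of $T(\IK_x)$ has component group
$$\pi_x=\pi_0\bigl((\La\otimes\IC^*)^w\bigr).$$
A collection $A$ of subgroups $A_x\subset\pi_x$ defines a smooth group scheme $\cT_A$ on $\Si$, whose sections are the bounded sections of $T$ with component in $A_x$ at each $x\in S$.

For $x\in\alpha$ we take the group $A_x$ from Theorem \ref{thm: local}. At a simple zero $w$ is the reflection in a root, and we take $A_x$ to be the component group of the kernel of that root.

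\begin{prop}\label{prop: abel}
The fibre $\cM_b$ is a finite non-empty disjoint union of torsors under the Picard groupoid of $\cT_A$-torsors on $\Si$. There is one for each choice of an orbit in each of the local fibres at $\alpha$.
\end{prop}

\begin{proof}
By Steinberg's theorem, torsors under connected linear groups over $\IK$ or $\IK_x$ are trivial. So every object of $\cM_b$ is isomorphic to $\Phi_b$ over $\IK$. Formal gluing then identifies $\cM_b$ with the quotient by $T(\IK)$ of the restricted product of the sets $\cZ_x$ of possible structures at the points $x\in\Si$.

At $x\in\Si^\circ$ the discriminant has at most a simple zero, so the value of the Higgs field is regular. Hence $\cZ_x$ is one orbit of $T(\IK_x)$. Its stabiliser is given by the regular centraliser, which is $\cT_A$ by \cite{DG} (see also \cite[\S2.4]{Ngo}).

At $x\in\alpha$ we may conjugate so that $\Phi_b=(Y+\ga)dz/z$ with $\ga$ shallow. Suppose $g^{-1}(Y+\ga)g=Y+\ga'$ with $\ga'\in e+\lp^+$. Then $g^{-1}Yg=Y$, since both act on each eigenspace of $Y+\ga'$ by the terms of non-positive degree in the eigenvalue. Thus $g\in H$, and $\cZ_x=\cZ_\cC(\ga)$. Now apply Theorem \ref{thm: local}.
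\end{proof}

We give $\cM_b$ the algebraic structure coming from this action. So each connected component of its coarse space is a torsor under
$$\Prym(\La,A):=H^1(\Si,\cT_A)^0.$$

\section{Duality}\label{sn: duality}

Given a local datum $(Y,\cC)$ for $\cG$, let $Y^\vee$ be a polar part for $\cG^\vee$ with the same nonzero eigenvalues. If $\cG^\vee=\cG$ take $Y^\vee=Y$. Otherwise apply the Kostant section of $\cG^\vee$ to the invariants of $Y+\ga$, with $\ga$ shallow, and take the polar part. The centraliser of $Y^\vee$ is a group $H^\vee$ as in \S\ref{sn: fibres}, so Theorem \ref{thm: local} gives a local datum $(Y^\vee,\cC^\vee)$. Let $\cM^\vee$ be the resulting space of Higgs bundles.

\begin{thm}\label{thm: main}
The spaces $\cM$ and $\cM^\vee$ have the same base $\cB$. For each $b\in\cB$ both fibres are non-empty, and their connected components are torsors under mutually dual abelian varieties.

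Moreover $\pi_0(\cM_b^\vee)$ is a torsor under the character group of the automorphism group of any object of $\cM_b$. If the local fibres of $\cM$ are single orbits then the same holds with $\cM$ and $\cM^\vee$ exchanged.
\end{thm}

The rigid classes of \cite{GW} in $\Sp_{2n}$ and $\SO_n$ are given by pairs $\la^\pm$ in which consecutive entries differ by at most one (see \cite[\S2]{Wy}). The proof of Proposition \ref{prop: short} shows that such pairs are short, so their local fibres are single orbits.

\begin{cor}
For each rigid conjugacy class of $\Sp_{2n}$ or $\SO_n$ there is a cover of a conjugacy class of the Langlands dual group that gives the same base $\cB$, dual abelian varieties, and exchanges components with automorphisms.
\end{cor}

\subsection{Prym varieties}

Let $\La$ be any local system of lattices on $U=\Si\setminus S$ with finite monodromy group $\Gamma$, where $S\neq\varnothing$. The map $\exp(2\pi iu)\mapsto(w-1)u$ identifies $\pi_x$ with the torsion subgroup of $\La/(w-1)\La$, and the latter group is $H^1$ of a small circle around $x$. Let $\pi_x^\vee$ be the group for the dual local system $\La^*$. The character group of $(\La\otimes\IC^*)^w$ is $\La^*/(w-1)\La^*$, so there is a perfect pairing $\pi_x\times\pi_x^\vee\to\IQ/\IZ$.

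\begin{prop}\label{prop: prym}
$\Prym(\La,A)$ and $\Prym(\La^*,A^\perp)$ are dual abelian varieties, and $\pi_0H^1(\Si,\cT_A)$ is the character group of $H^0(\Si,\cT^\vee_{A^\perp})$.
\end{prop}

\begin{proof}
Let $j:U\to\Si$ be the inclusion and $\wt\Si\to\Si$ the Galois cover with group $\Gamma$. We may work analytically. Indeed if all $A_x=\pi_x$ then $\cT_A$-torsors are the locally trivial equivariant torus bundles on $\wt\Si$, to which GAGA applies, and changing $A$ only changes $\cT_A$ by a finite skyscraper sheaf.

Consider the complex $C=[\Lie\cT_A\xrightarrow{\exp}\cT_A]$ in degrees $0,1$. It restricts to $\La$ on $U$. The resulting map $C\to Rj_*\La$ is an isomorphism on cohomology in degree $0$, and in degree $1$ it is the inclusion of the groups $A_x$. Writing $\res$ for restriction to the small circles, and $A=\bigoplus A_x$, we get
$$H^1(\Si,C)=\{\xi\in H^1(U,\La)\ \vert\ \res\xi\in A\},\qquad H^2(\Si,C)=\La_\Gamma/A.$$
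Here $\La_\Gamma=H^2_c(U,\La)$ is the group of coinvariants, and we divide by the image of $A$. There is an exact sequence
$$H^1(\Si,C)\to H^1(\Si,\Lie\cT_A)\to H^1(\Si,\cT_A)\to H^2(\Si,C)\to0.$$
Also $H^0(\Si,\cT^\vee_{A^\perp})$ consists of the homomorphisms $\La_\Gamma\to\IC^*$ that kill $A$. This gives the second claim.

The space $\mathrm H=H^1(\Si,j_*\La_\IQ)=(H^1(\wt\Si,\IQ)\otimes\La)^\Gamma$ is a polarisable Hodge structure of weight one, with $\mathrm H^{0,1}=H^1(\Si,\Lie\cT_A)$. It is also the kernel of $\res$ on $H^1(U,\La_\IQ)$. So $\Prym(\La,A)$ is the abelian variety $\mathrm H^{0,1}/\mathrm H_A$, where the lattice $\mathrm H_A\subset \mathrm H$ is the image of $H^1(\Si,C)$. The cup product makes $\mathrm H$ dual to the corresponding Hodge structure $\mathrm H^\vee$ for $\La^*$. It remains to show that the dual lattice of $\mathrm H_A$ is $\mathrm H^\vee_{A^\perp}$.

Let $\xi,\xi'$ be integral classes with torsion residues. On the circle around $x$, a cocycle for $\xi$ is the coboundary of a rational vector $u_x$. Subtracting this coboundary gives a compactly supported cocycle, and Stokes' formula gives
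\begin{equation}\label{eq: link}
\langle\xi,\xi'\rangle\equiv\pm\sum_x\langle u_x,\res_x\xi'\rangle=\pm(\res\xi,\res\xi')\pmod\IZ.
\end{equation}
So $\mathrm H^\vee_{A^\perp}$ pairs integrally with $\mathrm H_A$.

Conversely suppose an element of $\mathrm H^\vee$ pairs integrally with $\mathrm H_A$. Since $\mathrm H_A$ contains the image of $H^1_c(U,\La)$, Poincar\'e duality shows that it comes from an integral class $\xi'$. Let $J$ be the kernel of $\bigoplus\pi_x\to\La_\Gamma$. It consists of the torsion elements that are residues of classes on $U$. By \eqref{eq: link} $\res\xi'$ kills $A\cap J$, so lies in $A^\perp+J^\perp$. An element of $J^\perp$ extends to a homomorphism $\La_\Gamma\to\IQ/\IZ$, that is, to a section of $\La^*\otimes\IQ/\IZ$. Up to sign it is the residue of the Bockstein of this section, which is a torsion class. So after changing $\xi'$ by torsion we have $\res\xi'\in A^\perp$, as required.
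\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The two discriminants are proportional and the shallow elements correspond, so the bases agree. For $b\in\cB$ the two cocharacter local systems are dual. Both have fibre $\IZ^n$, with the same monodromy by signed permutations. By Propositions \ref{prop: abel} and \ref{prop: prym} we just need to check that the two groups $A_x$ are annihilators of each other.

The group $\pi_x$ has one generator for each negative cycle of $w$, given by $u=(\frac12,\ldots,\frac12)$ on that cycle. The class of $(w-1)u$ is that of a basis vector in the cycle. Hence the pairing between $\pi_x$ and $\pi_x^\vee$ is the dot product. At $x\in\alpha$ the negative cycles are the self-dual branches in $I$, and Theorem \ref{thm: local} applies. At a simple zero $\pi_x$ is trivial unless $w$ changes the sign of one coordinate. In that case the root is $2e_i$ for $\Sp_{2n}$, giving $A_x=\pi_x$, and $e_i$ for $\SO_{2n+1}$, giving $A_x=1$.
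\end{proof}

This also proves Theorem \ref{thm: one}.

\begin{rmk}\label{rmk: general}
Suppose $\cG$ is any reductive group scheme defined by a finite group of pinned automorphisms, and the centraliser of each polar part is a torus. Then a tame datum is just a subgroup $A_x\subset\pi_x$. Propositions \ref{prop: abel} and \ref{prop: prym} apply unchanged, and the groups at the simple zeros are annihilators of each other by \cite{DP}. So Theorem \ref{thm: main} holds for such systems too, with dual data $A_x^\perp$ and the bases identified by an invariant form. We expect it to hold for all reductive groups and all local data. What is missing is the analogue of Theorem \ref{thm: local}.
\end{rmk}

\subsection{Examples}

We write a pair of partitions as $(\la^+;\la^-)$.

The class $(1;1^{2n})$ of $\SO_{2n+1}$ has a block of type $\sC$ with $m=1$, followed by a block of type $\sA$. So $A=\pi=\IZ/2$. The dual is the double cover $\IC^{2n}\setminus0$ of the minimal orbit of $\Sp_{2n}$. In the other direction the minimal orbit itself is dual to the complex sphere $\SO_{2n+1}/\SO_{2n}$.

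The class $(2^21;1^4)$ of $\SO_9$ from the introduction has rows
$$(2,1),(2,1),\qquad(1,1),\qquad(0,1).$$
These are blocks of types $\sA,\sC,\sA$ and slopes $3,2,1$. Up to swapping the partitions, the short classes of $\Sp_8$ with the corresponding fingerprint are $(3^22;\varnothing)$ and $(2^3;1^2)$. Neither is rigid, and the double cover of either is dual to the given class. The first of them, without the cover, is the partner proposed in \cite{LLS}.

In $\SO_8$ the rigid classes $(32^21;\varnothing)$ and $(1^4;1^4)$ each have one block, of slope $2$ and size $4$, of types $\sB$ and $\sC$ respectively. The first is not special, so its fibres are not self-dual \cite{WWW2}. Its dual is $\SO_8/(\SO_4\times\SO_4)$, the double cover of the second. Thus the dual of a nilpotent orbit can be semisimple.

Finally take a pole for $\Sp_{2n}$, with $n\ge2$, where $Y$ has eigenvalues $\pm z^{-l/2}$ with $l$ odd, each with multiplicity $n$. This is a symplectic version of the matrix Painlev\'e 1 example at the end of \cite{BY}. Here $H$ is a unitary group, and the formal monodromy is a nondegenerate bilinear form on $\IC^n$. The symmetric forms give the class $(1^n;\varnothing)$, which has one block, of type $\sC$. The dual datum for $\SO_{2n+1}$ is the double cover of $(\varnothing;21^{n-2})$ if $n$ is even, and of $(1;1^{n-1})$ if $n$ is odd. In both cases this is the class of forms whose symmetric part has rank one.

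\appendix
\section{}

Here we show that $\cB\neq\varnothing$ if $2g\ge\#\alpha+4$. If $\cG$ is the constant group $\GL_n$ we assume that the residues of $\mathrm{tr}(Y)dz/z$ sum to zero. By Theorem \ref{thm: main} we may omit $\SO_{2n+1}$.

At each $x\in\alpha$ choose a shallow $\ga$. Let $f_x(p)$ be the characteristic polynomial of $(Y+\ga)/z$, with degree $N$ and roots $p_i$. If $G=\GL_n$ there is a global twisted one-form with the same polar parts as the traces. After adding a topologically nilpotent scalar to each $\ga$, which keeps it shallow, we may suppose that the traces are equal to this one-form.

Shallowness gives $|p_i-p_j|\ge1$ for $i\ne j$, in the $z$-adic absolute value. (Type $\sD$ with slope $1$ only occurs in unitary factors, and these are ramified over $\IK_x$.) Let $W_x$ be the lattice of polynomials $h$ of degree $<N$, with the same symmetry as $f_x$, such that
$$|h(p_i)|<|f_x'(p_i)|\qquad\text{for all $i$.}$$
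If $h\in W_x$ then $(f_x+h)/f_x=1+\sum\zeta_i/(p-p_i)$ with $|\zeta_i|<1$. So $f_x+h$ has exactly one root at distance $<1$ from each $p_i$. Such a change preserves the symmetry and the conditions in Definition \ref{def: shallow}, so $f_x+h$ again comes from a shallow element.

The lattice $W_x$ contains $a\,\partial_p^df_x$ whenever $|a|<1$ and this has the right symmetry. So the polynomials of degree $\le N-2$ that are holomorphic on $\Si^\circ$, and lie in $W_x$ at each $x\in\alpha$, are the sections of a vector bundle filtered by line bundles of degree at least
$$2(2g-2)-\#\alpha\ \ge\ 2g.$$
This bundle has no $H^1$ and is generated by its sections. Hence there is a non-empty affine space of collections $b$ satisfying condition 2), and its values at each point of $\Si^\circ$ are arbitrary apart from the trace. By Bertini its generic member is transverse to the discriminant, which is condition 1).

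For $\SO_{2n}$ first choose a global Pfaffian $\mathrm{Pf}$ with $|\mathrm{Pf}-\mathrm{Pf}_x|<1$ at each $x$. This is possible, with any value at a given point of $\Si^\circ$, by the same degree bound. Write $f_x=g_x(p^2)$. Since $|p_i|\ge1$ and $|p_i^2-p_j^2|\ge\max(|p_i|,|p_j|)$ whenever $p_i\neq\pm p_j$, the lattice $W_x$ contains the constant $\mathrm{Pf}^2-\mathrm{Pf}_x^2$. It also contains $ap^2g_x^{(j+1)}(p^2)$ for $|a|<1$ and $1\le j<n$. The previous argument now applies to the polynomials $h$ with no constant term.

\end{document}
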